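\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bg}{\mathbf g}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bH}{\mathbf H}
\newcommand{\bW}{\mathbf W}
\newcommand{\cB}{\mathcal B}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
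\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Sharp gradient regularity]{Sharp gradient regularity for parabolic systems with Uhlenbeck structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K40, 35B65, 35K92}
\keywords{parabolic $\varphi$-Laplace system, Orlicz growth, gradient H\"older continuity, critical growth, optimal Lipschitz estimate}

\begin{abstract}
We consider the parabolic $\phi$-Laplace system under the sole assumption that $s\phi''(s)/\phi'(s)$ lies between two positive constants. We show that a weak solution has a locally H\"older continuous gradient if and only if it is locally bounded. No continuity of $\phi''$ is required, and the estimates do not depend on the number of equations. All weak solutions have this regularity if and only if $\liminf_{s\to\infty}\phi(s)s^{-2n/(n+2)}>0$. For every such $\phi$ we also find, up to a constant, the optimal bound for the gradient in terms of the energy.
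\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of weak solutions $\bu:\Omega_T\to\R^N$ of
\begin{equation}\label{sys}
\bu_t-\div\left(\frac{\phi'(|D\bu|)}{|D\bu|}D\bu\right)=0\quad\text{in }\ \Omega_T=\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^n$ is open and nonempty, $n\ge2$, $N\ge1$, $0<T<\infty$, and $D\bu$ is the spatial gradient. Among the uniformly elliptic Orlicz functions $\phi$, we characterize those for which $D\bu$ is always H\"older continuous. For the others, we characterize the solutions for which it is.

The model is $\phi(s)=s^p/p$. H\"older continuity of the gradient goes back to Uhlenbeck \cite{Uhl} for the stationary system, and to DiBenedetto and Friedman \cite{DF84,DF85} for the evolutionary system with $p>\frac{2n}{n+2}$. Below this exponent solutions can be unbounded, and the usual remedy is to assume $\bu\in L^m_\loc$ with $n(p-2)+mp>0$; see \cite{Choe,DiB,BDGL}. At $p=\frac{2n}{n+2}$, scalar solutions are known to be locally bounded. B\"ogelein, Duzaar, Gianazza and Liao \cite[Remark 1.6 and Section 1.2]{BDGL} ask whether this persists for systems, and whether the bound can be made quantitative.

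For general $\phi$, the elliptic system was treated by Marcellini and Papi \cite{MP} and by Diening, Stroffolini and Verde \cite{DSV}. In the parabolic case, Lieberman \cite{Lie} showed that bounded gradients are H\"older continuous, and Diening, Scharle and Schwarzacher \cite{DSS} bounded the gradient under additional integrability and growth conditions. Ok, Scilla and Stroffolini \cite[Theorem 1.1]{OSS} then proved that every weak solution of \eqref{sys} has a H\"older continuous gradient. Besides the ellipticity condition \eqref{ell} below, their theorem has two hypotheses: $p>\frac{2n}{n+2}$, and a scale invariant H\"older condition on $\phi''$. The second one, also present in \cite{Lie,DSV}, controls the error of a linearization.

Two recent papers weaken these hypotheses in neighbouring settings. Ok \cite{Ok} removed the continuity of $\phi''$ for \emph{elliptic} systems. Antonini \cite{Ant} developed a Schauder theory for \emph{scalar} parabolic equations which needs no modulus of continuity for $\phi''$, and which applies if $p>\frac{2n}{n+2}$ or if the solution is bounded. Here we treat parabolic systems. We remove the second hypothesis of \cite{OSS} and replace the first by a necessary and sufficient condition.

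\subsection{Setting of the problem and main results}

Our only structural hypothesis is the following.

\begin{assumption}\label{ass}
$\phi\in C^1([0,\infty))$, $\phi(0)=\phi'(0)=0$, the derivative $\phi'$ is positive and locally absolutely continuous on $(0,\infty)$, and for some $1<p\le q<\infty$,
\begin{equation}\label{ell}
p-1\le\frac{s\phi''(s)}{\phi'(s)}\le q-1\quad\text{for a.e. }s>0.
\end{equation}
\end{assumption}

Thus $\phi''$ is merely measurable. For instance, $\phi'(s)=\max\{s^{p-1},s^{q-1}\}$ and $\phi'(s)=\min\{s^{p-1},s^{q-1}\}$ are allowed. We write
\[
a(s):=\frac{\phi'(s)}s,\qquad \bA(\bQ):=a(|\bQ|)\bQ,\qquad Q_r(x,t):=B_r(x)\times(t-r^2,t].
\]
As in \cite{OSS}, a \emph{weak solution} is a map $\bu\in C_\loc(0,T;L^2_\loc(\Omega,\R^N))$ with $\phi(|D\bu|)\in L^1_\loc(\Omega_T)$ such that
\[
\int_{\Omega_T}\big[-\bu\cdot\zeta_t+\bA(D\bu):D\zeta\big]\d z=0\quad\text{for all }\zeta\in C_c^\infty(\Omega_T,\R^N).
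\]
Test functions depending on $\bu$ are justified by Steklov averaging, as usual \cite{DiB}.

\begin{theorem}\label{thmA}
Let $\phi$ satisfy Assumption~\ref{ass} and let $\bu$ be a weak solution of \eqref{sys}. Then $D\bu$ is locally H\"older continuous if and only if $\bu$ is locally bounded. In that case, whenever $Q_{2R}(z_0)\Subset\Omega_T$, $0<r\le R$, $\lambda>0$ and $\lambda\ge\sup_{Q_R(z_0)}|D\bu|$,
\begin{equation}\label{holder}
\osc_{Q_r(z_0)}D\bu\le c\lambda\left(\max\big\{a(\lambda)^{\frac12},a(\lambda)^{-\frac12}\big\}\frac rR\right)^\alpha,
\end{equation}
and
\begin{equation}\label{lip}
\sup_{Q_R(z_0)}|D\bu|\le c\big(\omega+\phi^{-1}(\omega^2)\big),\qquad \omega:=\frac1R\osc_{Q_{2R}(z_0)}\bu.
\end{equation}
The constants $\alpha\in(0,1)$ and $c$ depend only on $n$, $p$ and $q$.
\end{theorem}

The next theorem says when boundedness is automatic. Every weak solution lies in $L^2_\loc$, so the case $m=2$ concerns all weak solutions.

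\begin{theorem}\label{thmB}
Let $\phi$ satisfy Assumption~\ref{ass} and let $2\le m<\infty$. Every weak solution $\bu\in L^m_\loc(\Omega_T,\R^N)$ of \eqref{sys} has a locally H\"older continuous gradient if and only if
\begin{equation}\label{cond}
\liminf_{s\to\infty}\ \phi(s)\,s^{-\frac{2n}{n+m}}>0.
\end{equation}
\end{theorem}

Condition \eqref{cond} restricts the size of $\phi$, not its index: for example, one can have $\phi(s)\sim s^2$ with the best $p$ in \eqref{ell} as close to $1$ as we like. The condition always holds if $m\ge n$. For $\phi(s)=s^p/p$ it reads $n(p-2)+mp\ge0$, with equality included.

Finally we identify the best choice of $\lambda$ in terms of the energy. Set $\Psi(0):=0$ and
\[
\Psi(\lambda):=\inf_{s\ge\lambda}\ \min\Big\{s^2,\ \phi(s)^{\frac{n+2}2}s^{-n}\Big\},\qquad\lambda>0.
\]
This function is positive on $(0,\infty)$ exactly when \eqref{cond} holds with $m=2$.

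\begin{theorem}\label{thmC}
Let $\phi$ satisfy Assumption~\ref{ass} and \eqref{cond} with $m=2$. There is $c=c(n,p,q)$ such that every weak solution of \eqref{sys} satisfies
\begin{equation}\label{sharp}
\sup_{Q_R(z_0)}\Psi(|D\bu|)\le c\fint_{Q_{2R}(z_0)}\phi(|D\bu|)\d z\quad\text{for all }Q_{2R}(z_0)\Subset\Omega_T.
\end{equation}
This is optimal for each $\phi$ and at each level: given $\lambda>0$, there is a weak solution in a neighbourhood of $\overline{Q_2(0)}$ with
\begin{equation}\label{optimal}
\sup_{Q_1(0)}|D\bu|\ge\lambda\quad\text{and}\quad\fint_{Q_2(0)}\phi(|D\bu|)\d z\le c\,\Psi(\lambda).
\end{equation}
\end{theorem}

Under the normalization $\phi(1)=1$, $\frac{2n}{n+2}<p\le2$ of \cite{OSS}, one has $\Psi(\lambda)\ge\lambda^{((n+2)p-2n)/2}$ for $\lambda\ge1$. Hence \eqref{holder} and \eqref{sharp} contain the main theorem of \cite{OSS}. For $N=1$ and $\phi\in C^2((0,\infty))$, Antonini \cite{Ant} proved \eqref{holder} and \eqref{lip}, and also an estimate equivalent to \eqref{sharp} when $p>\frac{2n}{n+2}$. To our knowledge, the characterization \eqref{cond} and Theorem~\ref{thmC} in its full range are new even for equations. Remark~\ref{rem:critical} answers the two questions of \cite{BDGL} for the $p$-Laplace system.

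We now outline the proofs. In Section~\ref{sec:bdd}, boundedness comes from a De Giorgi iteration that restarts at every step from a well chosen time slice; this reaches the endpoint in \eqref{cond}. Section~\ref{sec:approx} reduces the gradient estimates to smooth systems with quadratic growth. In Section~\ref{sec:holder} we follow the two alternatives of \cite{DF85,Lie,OSS}. In the nondegenerate one we do not linearize, but compare with the parabolic counterpart of the nonlinear system introduced by Ok \cite{Ok}. The observation that one component of its gradient solves a scalar equation is his. In Section~\ref{sec:lip} we deduce the gradient bounds from the a priori H\"older estimate. This order of argument occurs in \cite{BDGLS,Ant}; we carry it out by a point selection in the spirit of the doubling lemma of \cite{PQS}. Section~\ref{sec:sharp} contains the examples.

\section{Preliminaries}

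\subsection{Notation}
Vectors and matrices carry the Euclidean norm, $(f)_U$ is the mean of $f$ over $U$, and centres of balls and cylinders are omitted when they are the origin. The intrinsic cylinders are
\[
Q_r^\lambda(x,t):=B_r(x)\times\big(t-r^2/a(\lambda),t\big].
\]
Unless stated otherwise, $c\ge1$ and the constants in $\sim$ depend only on $n,p,q$. Assumption~\ref{ass} is always in force. Decreasing $p$ and increasing $q$, we assume $1<p\le2\le q$.

\subsection{Orlicz functions}
Integrating \eqref{ell} gives, for $s>0$ and $k\ge1$,
\begin{equation}\label{growth}
k^{p-2}\le\frac{a(ks)}{a(s)}\le k^{q-2},\qquad k^p\le\frac{\phi(ks)}{\phi(s)}\le k^q,\qquad p\le\frac{s^2a(s)}{\phi(s)}\le q.
\end{equation}
The conjugate function $\phi^*$ is doubling, $\phi^*(\phi'(s))\le q\phi(s)$, and $st\le\delta\phi(s)+c_\delta\phi^*(t)$ for $\delta\in(0,1]$. Distinguishing whether or not $t\le\delta\eta s$, we also get
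\begin{equation}\label{young}
\phi'(s)\,t\,\eta^{q-1}\le\delta s\phi'(s)\eta^q+q\delta^{1-q}\phi(t)\qquad(s,t\ge0,\ 0\le\eta\le1).
\end{equation}
We shall use the standard inequalities (see \cite{DE,Ok})
\begin{equation}\label{mono}
\begin{aligned}
(\bA(\bP)-\bA(\bQ)):(\bP-\bQ)&\ge c^{-1}a(|\bP|+|\bQ|)|\bP-\bQ|^2,\\
|\bA(\bP)-\bA(\bQ)|&\le c\,a(|\bP|+|\bQ|)|\bP-\bQ|.
\end{aligned}
\end{equation}
They involve only the plane spanned by $\bP$ and $\bQ$, so $c=c(p,q)$.

If $\bu$ solves \eqref{sys} and $\lambda,R,\tau>0$, then
\begin{equation}\label{scale}
\tilde\bu(x,t):=\frac{\bu(x_0+Rx,t_0+\tau t)}{\lambda R}\quad\text{solves \eqref{sys} with}\quad\tilde\phi(s):=\frac{\tau\,\phi(\lambda s)}{\lambda^2R^2}.
\end{equation}
The function $\tilde\phi$ satisfies Assumption~\ref{ass} with the same $p$ and $q$.

\subsection{Embedding}
A \emph{weight} on $B_r$ is a function $0\le\xi\in C_c^\infty(B_r)$ with $\int\xi\d x=1$ and $|D^k\xi|\le c(n)r^{-n-k}$ for $k=0,1,2$. For a vector valued $f\in W^{1,1}(B_r)$ put $\langle f\rangle_\xi:=\int f\xi\d x$. Integration along segments gives $|f(x)-\langle f\rangle_\xi|\le c(n)\int_{B_r}|Df(y)||x-y|^{1-n}\d y$. By Jensen's inequality and Young's convolution inequality, with $d:=\frac{2n}{n+1}$,
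\begin{equation}\label{poinc}
\begin{aligned}
\int_{B_r}\phi\Big(\frac{|f-\langle f\rangle_\xi|}r\Big)\d x&\le c\int_{B_r}\phi(|Df|)\d x,\\
\Big(\fint_{B_r}|f-\langle f\rangle_\xi|^2\d x\Big)^{\frac12}&\le cr\Big(\fint_{B_r}|Df|^d\d x\Big)^{\frac1d}.
\end{aligned}
\end{equation}
The first inequality also holds with $\phi(s)$ replaced by $s$. The constants do not depend on the number of components of $f$.

\subsection{Linear parabolic equations}
We need three classical scalar results: the De Giorgi--Nash estimate \cite[Chapter III]{LSU}, the weak Harnack inequality \cite{Tru}, and the Schauder estimate for data in divergence form \cite{Cam}. H\"older norms refer to the parabolic distance.

\begin{lemma}\label{linear}
Let $L\ge1$ and let $\cB$ be a measurable symmetric $n\times n$ matrix field on $Q_1$ with eigenvalues in $[1/L,L]$. There are $\beta_0\in(0,1)$ and $c$, depending only on $n$ and $L$, such that the following hold for weak (super)solutions.
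\begin{itemize}
\item[(i)] If $h_t=\div(\cB Dh)$ in $Q_1$, then $\|h\|_{C^{\beta_0}(Q_{3/4})}\le c\|h\|_{L^2(Q_1)}$.
\item[(ii)] If $h\ge0$, $h_t\ge\div(\cB Dh)$ in $Q_1$ and $-1<t_1<t_2<t_3<0$, then
\[
\int_{B_{1/2}\times(t_1,t_2)}h\d z\le c(n,L,t_1,t_2,t_3)\essinf_{B_{1/2}\times(t_3,0)}h.
\]
\item[(iii)] If $\mu\in[1/L,L]$ and $y_t-\mu\Delta y=\div f$ in $Q_{3/4}$, then
\[
[Dy]_{C^{\beta_0}(Q_{1/2})}\le c\big(\|Dy\|_{L^2(Q_{3/4})}+\|f\|_{C^{\beta_0}(Q_{3/4})}\big).
\]
\end{itemize}
\end{lemma}

\section{Local boundedness}\label{sec:bdd}

In this section constants may also depend on $m$. Our aim is the following result.

\begin{theorem}\label{thm:bdd}
If $m\ge2$ and \eqref{cond} holds, then every weak solution $\bu\in L^m_\loc(\Omega_T,\R^N)$ is locally bounded.
\end{theorem}

We begin with a Caccioppoli inequality.

\begin{lemma}\label{cacc}
Let $\bu$ be a weak solution, $B\times[t_1,t_2]\Subset\Omega_T$, and $\xi\in C_c^\infty(B)$ with $0\le\xi\le1$. Let $g\ge0$ be nondecreasing and locally Lipschitz on $[0,\infty)$, and set $G(s):=\int_0^s\tau g(\tau)\d\tau$. Then
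\begin{multline*}
\sup_{t_1\le t\le t_2}\int_BG(|\bu(t)|)\xi^q\d x+\int_{t_1}^{t_2}\!\!\int_Bg(|\bu|)\phi(|D\bu|)\xi^q\d z\\
\le c\int_BG(|\bu(t_1)|)\xi^q\d x+c\int_{t_1}^{t_2}\!\!\int_Bg(|\bu|)\phi(|\bu||D\xi|)\d z.
\end{multline*}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $g$ is constant near infinity. Test with $g(|\bu|)\bu\,\xi^q$. The time term gives $\partial_tG(|\bu|)\xi^q$, and
\[
\bA(D\bu):D\big(g(|\bu|)\bu\big)=a(|D\bu|)\Big(g(|\bu|)|D\bu|^2+|\bu|g'(|\bu|)\big|D|\bu|\big|^2\Big)\ge g(|\bu|)\phi'(|D\bu|)|D\bu|.
\]
The term containing $D\xi$ is estimated by \eqref{young} with $\delta=\frac1{2q}$.
\end{proof}

In the next lemma it matters that $\epsilon_0$ depends neither on $K$ nor on $\phi(1)$.

\begin{lemma}\label{degiorgi}
Let $m\ge2$ and suppose $\phi(s)\ge s^{\frac{2n}{n+m}}$ for $s\ge1$. Let $\bu$ be a weak solution near $\overline{Q_{1/2}}$ and set
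\[
e:=|\bu|^{m-2}\big(|\bu|^2+\phi(|\bu|)+\phi(|D\bu|)\big).
\]
There is $\epsilon_0=\epsilon_0(n,m,p,q)\in(0,1)$ such that, if $K\ge1$ and $\int_{Q_{1/2}\cap\{|\bu|>K\}}e\d z\le\epsilon_0$, then $|\bu|\le2K$ a.e. in $Q_{1/4}$.
\end{lemma}

\begin{proof}
For $j\ge0$ put $k_j:=K(2-2^{-j})$, $r_j:=\frac14(1+2^{-j})$ and
\[
S_j(t):=B_{r_j}\cap\{|\bu(t)|>k_j\},\qquad Y_j:=\int_{-r_j^2}^0\int_{S_j(t)}e\d x\d t\le1.
\]
Let $\xi_j\in C_c^\infty(B_{r_j})$ be a cut-off function equal to $1$ on $B_{r_{j+1}}$, with $|D\xi_j|\le c2^j$. Let $\chi_j$ be $0$ on $[0,k_j]$, $1$ on $[k_{j+1},\infty)$ and affine in between, so that $s\chi_j'(s)\le2^{j+2}$. The function $G_j$ associated with $g_j(s):=s^{m-2}\chi_j(s)$ satisfies
\begin{equation}\label{Gj}
c^{-1}2^{-j}s^m\mathbf 1_{\{s>k_{j+1}\}}\le G_j(s)\le s^m\mathbf 1_{\{s>k_j\}},
\end{equation}
because $\chi_j\ge\frac12$ on $[(1-2^{-j-3})s,s]$ if $s\ge k_{j+1}$. Below, $b=b(n,q)>1$ may change from line to line.

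\textit{Step 1. (A good time slice)} Choose $t_j\in(-r_j^2,-r_{j+1}^2)$ with $\bu(t_j)\in W^{1,1}$ and $\int_{S_j(t_j)}e\d x\le c2^jY_j$. By convexity, $w\le\sigma(1+\phi(w)/\phi(\sigma))$ for all $w\ge0$, $\sigma>0$. Where $|\bu|\ge1$ we take $\sigma=|\bu|^{1+m/n}$, for which $\phi(\sigma)\ge|\bu|^2$, and obtain
\[
|\bu|^{m-\frac mn-1}|D\bu|\le|\bu|^{m-2}\big(|\bu|^2+\phi(|D\bu|)\big)\le e.
\]
Hence $f:=|\bu|^{m-m/n}\chi_j(|\bu|)\xi_j$ satisfies $|Df|\le c2^je\,\mathbf 1_{S_j(t_j)}$ at time $t_j$. The embedding $W_0^{1,1}\subset L^{n/(n-1)}$ gives
\begin{equation}\label{slice}
\int_{S_{j+1}(t_j)}|\bu|^m\d x\le c(4^jY_j)^{\frac n{n-1}}\le cb^jY_j^{1+\frac1n}.
\end{equation}

\textit{Step 2. (The lower order term)} Apply Lemma~\ref{cacc} on $[t_j,0]$ with $g_j$ and $\xi_j$. By \eqref{Gj} and $K\ge1$, we get $|S_{j+1}(t)|\le cb^jY_j$ for $t_j\le t\le0$. Now let $f:=|\bu|^{m-2}\phi(|\bu|)\chi_{j+1}(|\bu|)\xi_{j+1}$. By \eqref{young}, $|Df|\le c2^je\,\mathbf 1_{S_j(t)}$. By the H\"older and Sobolev inequalities, $\int f\d x\le c|S_{j+1}(t)|^{1/n}\int|Df|\d x$. Integrating in time,
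\begin{equation}\label{lower}
\int_{t_j}^0\int_{S_{j+2}(t)}|\bu|^{m-2}\phi(|\bu|)\d x\d t\le cb^jY_j^{1+\frac1n}.
\end{equation}

\textit{Step 3. (Iteration)} Apply Lemma~\ref{cacc} on $[t_j,0]$ once more, with $g_{j+2}$ and $\xi_{j+2}$. Its right-hand side is controlled by \eqref{slice} and \eqref{lower}. Using \eqref{Gj} on the left, and \eqref{lower} for the middle term of $e$, we find
\[
Y_{j+3}\le cb^jY_j^{1+\frac1n}.
\]
If $Y_0$ is small enough, then $Y_{3j}\to0$ by \cite[Chapter I, Lemma 4.1]{DiB}. Since $e\ge1$ on $\{|\bu|>K\}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
We first check that $e\in L^1_\loc$. Put $f_\gamma:=(1+|\bu|)^\gamma\phi(|\bu|)$. The spatial means of $\bu$ are locally bounded in time, so $f_0\in L^1_\loc$ by \eqref{poinc}. Suppose $f_\gamma\in L^1_\loc$ with $0\le\gamma\le m-2$. Use Lemma~\ref{cacc} with $g(s)=(1+s)^\gamma$ and a time $t_1$ for which $\bu(t_1)\in L^m(B)$. It gives $(1+|\bu|)^\gamma\phi(|D\bu|)\in L^1_\loc$, and then $Df_\gamma\in L^1_\loc$ by \eqref{young}. Thus, locally, $f_\gamma\in L^1_tL^{n/(n-1)}_x$ and $(1+|\bu|)^{2/n}\in L^\infty_tL^n_x$, so $f_{\gamma+2/n}\in L^1_\loc$. After finitely many steps we reach $\gamma=m-2$, and $e\in L^1_\loc$.

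By \eqref{cond} there is $\kappa>0$ with $\phi(s)\ge\kappa s^{2n/(n+m)}$ for all $s\ge1$. Rescale by \eqref{scale} with $\lambda=1$ and $\tau=R^2/\kappa$, where $B_R(x_0)\times(t_0-\tau,t_0]\Subset\Omega_T$. Since $e$ is integrable, Lemma~\ref{degiorgi} applies for large $K$. Hence $\bu$ is bounded on $B_{R/4}(x_0)\times(t_0-\tau/16,t_0)$, and these open sets cover $\Omega_T$.
\end{proof}

\section{Approximating problems and second order estimates}\label{sec:approx}

We call $\phi$ \emph{regular} if it satisfies Assumption~\ref{ass} and $a$ is smooth, constant near $0$ and constant near $\infty$. Then $\bA$ is smooth, globally Lipschitz and strongly monotone.

\begin{lemma}\label{approx}
Let $\bu$ be a locally bounded weak solution and $Q=B\times(t_1,t_2)\Subset\Omega_T$. There are regular functions $\phi_j$ with the same $p,q$, and weak solutions $\bu_j$ in $Q$ of the corresponding systems, such that $a_j\to a$ locally uniformly in $(0,\infty)$, $\sup_j\|\bu_j\|_{L^\infty(Q)}<\infty$, and $\bu_j\to\bu$ in $L^2(Q)$.
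\end{lemma}

\begin{proof}
The function $y\mapsto\log a(\exp y)$ has slopes in $[p-2,q-2]$, an interval containing $0$. Restrict it to $[-k,k]$, extend it continuously by constants, and mollify at scale $1/k$. This defines regular functions with the same $p,q$. As $k\to\infty$, their coefficients converge to $a$ locally uniformly in $(0,\infty)$. By monotonicity, the functions themselves, their conjugates and their vector fields converge to $\phi$, $\phi^*$ and $\bA$ uniformly on bounded sets.

Let $\bg_j$ and $\mathbf F_j$ be space-time mollifications of $\bu$ and $\bA(D\bu)$, with radii tending to $0$. Then $\partial_t\bg_j=\div\mathbf F_j$ and $|\bg_j|\le M$ on $\overline Q$, for some $M>0$. Moreover $\bg_j\to\bu$ in $L^2(Q)$, $D\bg_j\to D\bu$ in $L^\phi(Q)$, and both $\mathbf F_j$ and $\bA(D\bg_j)$ tend to $\bA(D\bu)$ in $L^{\phi^*}(Q)$. For fixed $j$, the functions $D\bg_j$ and $\mathbf F_j$ are bounded. We can therefore pick $\phi_j$ so far along the above sequence that $\bH_j:=\mathbf F_j-\bA_j(D\bg_j)$ satisfies
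\[
\int_Q\phi_j^*(|\bH_j|)\d z\to0,\qquad\sup_j\int_Q\phi_j(|D\bg_j|)\d z<\infty.
\]

Let $\bu_j$ solve $\partial_t\bu_j=\div\bA_j(D\bu_j)$ with $\bu_j=\bg_j$ on the parabolic boundary of $Q$; it exists by monotone operator theory \cite{Lions}. Testing with $(1-M/|\bu_j|)_+\bu_j$, as in Lemma~\ref{cacc}, gives $|\bu_j|\le M$. Testing with $\bw_j:=\bu_j-\bg_j$ gives
\[
\frac12\int_B|\bw_j(t)|^2\d x+\int_{t_1}^t\!\int_B\big(\bA_j(D\bu_j)-\bA_j(D\bg_j)\big):D\bw_j\d z=\int_{t_1}^t\!\int_B\bH_j:D\bw_j\d z.
\]
The second integrand is nonnegative, and it is at least $\frac12\phi_j(|D\bu_j|)-c\phi_j(|D\bg_j|)$. Young's inequality first shows that $\int_Q\phi_j(|D\bu_j|)\d z$ is bounded. It then bounds the right-hand side by $C\delta+c_\delta\int_Q\phi_j^*(|\bH_j|)\d z$, with $C$ independent of $j$ and $\delta$. Hence $\bw_j\to0$ in $L^2(Q)$.
\end{proof}

The following is the usual subsolution property of $|D\bu|$; compare \cite[Lemma 5.1]{OSS}.

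\begin{lemma}\label{bochner}
Let $\phi$ be regular, $\bu$ a weak solution, and $v:=|D\bu|$. Then $D^2\bu\in L^2_\loc$ and $v\in L^\infty_\loc$. There is a symmetric matrix field $\cB$ with eigenvalues in $[(p-1)a(v),(q-1)a(v)]$ such that
\begin{equation}\label{sub}
\partial_tF(v)-\div\big(\cB D[F(v)]\big)+(p-1)a(v)\big[f(v)|D^2\bu|^2+vf'(v)|Dv|^2\big]\le0
\end{equation}
in distributions. Here $f\ge0$ is any bounded nondecreasing Lipschitz function with $sf'(s)$ bounded, and $F(s):=\int_0^s\tau f(\tau)\d\tau$.
\end{lemma}

\begin{proof}
Since $\bA$ is Lipschitz and strongly monotone, difference quotients give $D\bu\in L^2_tW^{1,2}_x\cap C_tL^2_x$ locally. With $b:=v\phi''(v)/\phi'(v)$, which equals $1$ for small $v$, and summing over repeated indices,
\[
\partial_t\bu_{x_k}=\partial_{x_i}\mathbf J_{ik},\qquad\mathbf J_{ik}:=a(v)\Big(\bu_{x_ix_k}+(b-1)\frac{v_{x_k}}v\bu_{x_i}\Big).
\]
Set $\cB_{ik}:=a(v)\big(\delta_{ik}+(b-1)v^{-2}\bu_{x_i}\cdot\bu_{x_k}\big)$. Its eigenvalues lie between $a(v)$ and $a(v)b$. Since $|Dv|\le|D^2\bu|$,
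\[
\mathbf J_{ik}\cdot\bu_{x_k}=v(\cB Dv)_i,\qquad\mathbf J_{ik}\cdot\bu_{x_ix_k}=a(v)\big(|D^2\bu|^2+(b-1)|Dv|^2\big)\ge(p-1)a(v)|D^2\bu|^2.
\]
Testing with $f(v)\bu_{x_k}\zeta$, where $\zeta\ge0$, gives \eqref{sub}.

For $f(s)=(1-k/s)_+$ with $k>0$, we have $F(s)=\frac12(s-k)_+^2$, and the bracket in \eqref{sub} is at least $|D(v-k)_+|^2$. As $a$ lies between two positive constants, every cut-off function $\zeta$ vanishing on the parabolic boundary of a cylinder satisfies
\[
\sup_t\int(v-k)_+^2\zeta^2\d x+\int|D(v-k)_+|^2\zeta^2\d z\le C(\phi)\int(v-k)_+^2\big(|D\zeta|^2+|\zeta_t|\big)\d z.
\]
So $v$ belongs to a parabolic De Giorgi class and is locally bounded \cite[Chapter II, \S6]{LSU}.
\end{proof}

\section{H\"older continuity of $D\bu$}\label{sec:holder}

We now prove the basic a priori estimate. Regularity of $\phi$ is used only qualitatively.

\begin{theorem}\label{apriori}
Let $\phi$ be regular and let $\bu$ be a weak solution. Then $D\bu$ is continuous, and there are $\alpha\in(0,1)$ and $c$, depending only on $n,p,q$, such that for all $Q_R^\lambda(z_0)\Subset\Omega_T$,
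\begin{equation}\label{H}
\sup_{Q_R^\lambda(z_0)}|D\bu|\le\lambda\quad\Longrightarrow\quad\osc_{Q_r^\lambda(z_0)}D\bu\le c\lambda\Big(\frac rR\Big)^\alpha\quad\text{for }0<r\le R.
\end{equation}
\end{theorem}

The scaling \eqref{scale} with $\tau=R^2/a(\lambda)$ leads to the situation
\begin{equation}\label{norm}
\phi\text{ regular},\quad a(1)=1,\quad\bu\text{ a weak solution near }\overline{Q_1},\quad v=|D\bu|\le1\text{ a.e. in }Q_1,
\end{equation}
which we assume in the rest of this section. Put $E(r):=\fint_{Q_r}|D\bu-(D\bu)_{Q_r}|^2\d z\le1$. The theorem rests on two propositions.

\begin{proposition}\label{nondeg}
There are $\sigma\in(0,\frac18]$, $\beta\in(0,1)$ and $c$, depending only on $n,p,q$, such that
\begin{equation}\label{alt}
|Q_{1/4}\cap\{v\le1-\sigma\}|\le\sigma|Q_{1/4}|
\end{equation}
implies $E(r)\le cr^{2\beta}$ for $0<r\le1$.
\end{proposition}

\begin{proposition}\label{deg}
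For each $\sigma\in(0,\frac18]$ there is $\nu=\nu(n,p,q,\sigma)\in[\frac12,1)$ such that, if \eqref{alt} fails, then $v\le\nu$ a.e. in $Q_{\sigma/8}$.
\end{proposition}

\subsection{Proof of Proposition~\ref{nondeg}}

Fix $\bP\in\R^{Nn}$ with $\frac12\le|\bP|\le1$. Put $\Theta:=\bP/|\bP|$ and $\mu:=a(|\bP|)$. Define $g(s):=\phi'(|\bP|+s)-\phi'(|\bP|)$ for $|s|\le\frac14$, and extend $g$ affinely on both sides to a $C^1$ function on $\R$. Then $\mu$ and $g'$ take values in $[1/L,L]$, where $L=L(p,q)$. Following \cite{Ok}, we use the vector field
\[
\bM(\bQ):=\mu\big(\bQ-(\Theta:\bQ)\Theta\big)+g(\Theta:\bQ)\Theta.
\]
It is Lipschitz with constant $L$ and strongly monotone with constant $1/L$. Unlike the linearization, it approximates $\bA$ to second order, however rough $\phi''$ is.

\begin{lemma}\label{taylor}
If $|\bP+\bQ|\le1$, then $|\bA(\bP+\bQ)-\bA(\bP)-\bM(\bQ)|\le c|\bQ|^2$.
\end{lemma}

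\begin{proof}
All terms are bounded, so we may assume $|\bQ|\le\frac14$. Write $\bP+\bQ=\rho\Theta+\bQ^\perp$, where $\rho:=|\bP|+\Theta:\bQ\in[\frac14,1]$ and $\Theta:\bQ^\perp=0$. Then $\bA(\bP)+\bM(\bQ)=a(\rho)\rho\Theta+a(|\bP|)\bQ^\perp$, so the difference to be estimated is
\[
\big(a(|\bP+\bQ|)-a(\rho)\big)\rho\Theta+\big(a(|\bP+\bQ|)-a(|\bP|)\big)\bQ^\perp.
\]
We have $0\le|\bP+\bQ|-\rho\le2|\bQ|^2$, and $|a'|\le c$ on $[\frac14,1]$ by \eqref{ell}. The claim follows.
\end{proof}

The next lemma is the parabolic version of the regularity lemma for the comparison system in \cite[Section 3]{Ok}.

\begin{lemma}\label{model}
There is $\beta_0=\beta_0(n,p,q)\in(0,1)$ such that every weak solution of $\by_t=\div\bM(D\by)$ in $Q_R$ satisfies
\[
\fint_{Q_r}|D\by-(D\by)_{Q_r}|^2\d z\le c\Big(\frac rR\Big)^{2\beta_0}\fint_{Q_R}|D\by|^2\d z\quad\text{for }0<r\le R.
\]
\end{lemma}

\begin{proof}
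We may take $R=1$. By difference quotients, $D\by\in L^2_tW^{1,2}_x\cap C_tL^2_x$ locally. Let $h:=\Theta:D\by$ and let $\Theta^l$ be the rows of $\Theta$. The system reads
\begin{equation}\label{heat}
y^l_t-\mu\Delta y^l=\div\big((g(h)-\mu h)\Theta^l\big),\qquad l=1,\dots,N.
\end{equation}
Applying $\Theta^l\cdot D$ and summing over $l$, we get
\[
h_t=\div\Big(\big[\mu I+(g'(h)-\mu)\Theta^T\Theta\big]Dh\Big).
\]
Since $0\le\Theta^T\Theta\le I$, the matrix in brackets has eigenvalues in $[1/L,L]$. Lemma~\ref{linear}(i) gives $\|h\|_{C^{\beta_0}(Q_{3/4})}\le c\|D\by\|_{L^2(Q_1)}$. Lemma~\ref{linear}(iii), applied to \eqref{heat}, then gives
\[
[Dy^l]_{C^{\beta_0}(Q_{1/2})}\le c\|Dy^l\|_{L^2(Q_1)}+c|\Theta^l|\,\|D\by\|_{L^2(Q_1)}.
\]
Square and sum over $l$, using $\sum_l|\Theta^l|^2=1$. This proves the claim for $r\le\frac12$, and for $r>\frac12$ it is trivial.
\end{proof}

We also need higher integrability, as in \cite{GS,Lie,OSS}. We recall the proof to show that $N$ does not enter.

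\begin{lemma}\label{gehring}
There is $\gamma=\gamma(n,p,q)\in(0,1]$ such that for $0<R\le1$,
\[
\fint_{Q_{R/2}}|D\bu-\bP|^{2+2\gamma}\d z\le c\Big(\fint_{Q_R}|D\bu-\bP|^2\d z\Big)^{1+\gamma}.
\]
\end{lemma}

\begin{proof}
The map $\bw:=\bu-\bP x$ solves $\bw_t=\div\bH$ with $\bH:=\bA(D\bu)-\bA(\bP)$. By \eqref{mono}, $\bH:D\bw\ge c^{-1}|D\bw|^2$ and $|\bH|\le c|D\bw|$ in $Q_1$. Take a cylinder $Q_{4\rho}(z)\subset Q_1$ and rescale it parabolically to $Q_4$, which preserves these conditions. Fix a weight $\xi$ on $B_1$ and subtract a constant so that $\langle\bw(0)\rangle_\xi=0$. The equation gives $|\langle\bw(t)\rangle_\xi|\le c\int_{Q_4}|D\bw|\d z$. By the standard energy estimate and \eqref{poinc},
\[
S:=\sup_{-4<t\le0}\int_{B_2}|\bw(t)|^2\d x\le c\int_{Q_4}|\bw|^2\d z\le c\int_{Q_4}|D\bw|^2\d z.
\]
Using both again, with $d=\frac{2n}{n+1}$, we obtain for every $\delta>0$
\[
\begin{aligned}
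\int_{Q_1}|D\bw|^2\d z&\le c\int_{Q_2}|\bw|^2\d z\le cS^{1-\frac d2}\int_{-4}^0\|\bw(t)\|_{L^2(B_2)}^d\d t\le cS^{1-\frac d2}\int_{Q_4}|D\bw|^d\d z\\
&\le\delta\int_{Q_4}|D\bw|^2\d z+c_\delta\Big(\int_{Q_4}|D\bw|^d\d z\Big)^{\frac2d}.
\end{aligned}
\]
Scaling back, this is a reverse H\"older inequality for the scalar function $|D\bw|$ on all $Q_{4\rho}(z)\subset Q_1$. The parabolic Gehring lemma \cite{GS} concludes the proof.
\end{proof}

\begin{lemma}\label{decay}
If $0<R\le1$ and $|(D\bu)_{Q_R}|\ge\frac12$, then, with $c_1=c_1(n,p,q)$,
\[
E(\theta R)\le c_1\big(\theta^{2\beta_0}+\theta^{-n-2}E(R)^\gamma\big)E(R)\quad\text{for }0<\theta\le\tfrac12.
\]
\end{lemma}

\begin{proof}
Take $\bP=(D\bu)_{Q_R}$ and $\bw=\bu-\bP x$. Let $\by$ solve $\by_t=\div\bM(D\by)$ in $Q_{R/2}$, with $\by=\bw$ on the parabolic boundary. By Lemma~\ref{taylor}, $\bw_t=\div(\bM(D\bw)+\mathbf R)$ with $|\mathbf R|\le c|D\bw|^2$. Test the difference of the two systems with $\bw-\by$. Strong monotonicity of $\bM$, the bound $|D\bw|\le2$ and Lemma~\ref{gehring} give
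\[
\fint_{Q_{R/2}}|D\bw-D\by|^2\d z\le c\fint_{Q_{R/2}}|D\bw|^4\d z\le c\fint_{Q_{R/2}}|D\bw|^{2+2\gamma}\d z\le cE(R)^{1+\gamma}.
\]
In particular $\fint_{Q_{R/2}}|D\by|^2\d z\le cE(R)$. Lemma~\ref{model} and the triangle inequality finish the proof.
\end{proof}

The last lemma starts the iteration. Its proof follows \cite{DF85,Lie,OSS}.

\begin{lemma}\label{entry}
If \eqref{alt} holds for some $\sigma\in(0,\frac18]$, then $E(\frac14)\le c\sigma^{\frac{p-1}2}$.
\end{lemma}

\begin{proof}
For $0<\delta\le\frac14$, use \eqref{sub} with $f(s)=(\min\{s,1\}-1+2\delta)_+$. Test with $\zeta^2$, where $\zeta$ is a cut-off function equal to $1$ on $Q_{1/4}$ and vanishing near the parabolic boundary of $Q_1$. On $\{f(v)>0\}$ we have $\frac12\le v\le1$, $a(v)\sim1$, $f(v)\le2\delta$ and $F(v)\le2\delta^2$. Therefore
\[
\int_{\{f(v)>0\}}\big(f(v)|D^2\bu|^2+|Dv|^2\big)\zeta^2\d z\le c\delta^2+c\delta\int_{\{f(v)>0\}}|Dv|\zeta\d z.
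\]
Absorbing the last term, and using $f(v)\ge\delta$ on $\{v>1-\delta\}$, we get
\begin{equation}\label{hess}
\int_{Q_{1/4}\cap\{v>1-\delta\}}|D^2\bu|^2\d z\le c\delta.
\end{equation}

Let $\chi$ be $0$ on $[0,\frac34]$, $1$ on $[\frac78,\infty)$ and affine in between, and put $\mathbf Z:=\chi(v)D\bu$. Then $|D\mathbf Z|\le c|D^2\bu|\mathbf 1_{\{v>3/4\}}$. On $\{v>1-\sigma\}$ we use \eqref{hess} with $\delta=\sigma$. On the complement we use \eqref{alt}, and \eqref{hess} with $\delta=\frac14$. By H\"older's inequality,
\[
\int_{Q_{1/4}}|D\mathbf Z|\d z\le c\sigma^{\frac12},\qquad\text{while}\qquad\int_{Q_{1/4}}|\mathbf Z-D\bu|\d z\le c\sigma.
\]
Fix a weight $\xi$ on $B_{1/4}$ and set $\bW(t):=\langle D\bu(t)\rangle_\xi$. The $L^1$ Poincar\'e inequality for $\mathbf Z$ yields $\int_{Q_{1/4}}|D\bu-\bW(t)|\d z\le c\sigma^{1/2}$.

By \eqref{growth} and \eqref{mono}, $|\bA(\bQ)-\bA(\bQ')|\le c|\bQ-\bQ'|^{p-1}$ on the unit ball. Testing the system with $\xi_{x_k}$, $k=1,\dots,n$, we find for $-\frac1{16}<t'\le0$
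\[
|\bW(t')-\bW(0)|\le c\int_{Q_{1/4}}|\bA(D\bu)-\bA(\bW(t))|\d z\le c\sigma^{\frac{p-1}2}.
\]
Since $E(\frac14)\le2\fint_{Q_{1/4}}|D\bu-\bW(0)|\d z$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nondeg}]
Put $\beta:=\beta_0/2$. Choose $\theta\le\frac12$, and then $\epsilon>0$, so that
\[
c_1\theta^{2\beta_0}\le\tfrac12\theta^{2\beta},\qquad c_1\theta^{-n-2}\epsilon^\gamma\le\tfrac12\theta^{2\beta},\qquad\theta^{-n-2}\epsilon^{\frac12}\sum_{j\ge0}\theta^{j\beta}\le\tfrac14.
\]
By \eqref{alt}, $|(D\bu)_{Q_{1/4}}|\ge(1-\sigma)^2-E(\frac14)^{1/2}$. Lemma~\ref{entry} therefore lets us fix $\sigma$ so that $E(\frac14)\le\epsilon$ and $|(D\bu)_{Q_{1/4}}|\ge\frac34$. Let $R_j:=\theta^j/4$. The means of $D\bu$ over $Q_{R_{j+1}}$ and $Q_{R_j}$ differ by at most $\theta^{-n-2}E(R_j)^{1/2}$. By induction and Lemma~\ref{decay}, $E(R_j)\le\theta^{2\beta j}\epsilon$ and $|(D\bu)_{Q_{R_j}}|\ge\frac12$ for all $j$. This implies the assertion.
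\end{proof}

\subsection{Proof of Proposition~\ref{deg}}
Take $f(s)=(\min\{s,1\}-\frac12)_+$ in \eqref{sub} and set $h:=F(1)-F(v)\ge0$. On $\{v\le\frac12\}$ we have $Dh=0$, so there we may replace $\cB$ by the identity. Then $h$ is a supersolution of an equation as in Lemma~\ref{linear}, with $L=L(p,q)$. If \eqref{alt} fails, then $h\ge F(1)-F(1-\sigma)\ge\sigma/8$ on a subset of $B_{1/4}\times(-\frac1{16},-\frac\sigma{32})$ of measure at least $\frac\sigma2|Q_{1/4}|$. By Lemma~\ref{linear}(ii), $h\ge\delta$ a.e. in $B_{1/2}\times(-\frac\sigma{64},0)$, for some $\delta=\delta(n,p,q,\sigma)\in(0,\frac12]$. Since $h\le1-v$, we may take $\nu=1-\delta$.\qed

\subsection{Proof of Theorem~\ref{apriori}}
We first show that \eqref{norm} implies
\begin{equation}\label{camp}
E(r)\le cr^{2\alpha}\quad\text{for }0<r\le1.
\end{equation}
Take $\sigma,\beta,\nu$ from the two propositions, and put $\rho:=2^{-q-3}\sigma$ and $Q^{(j)}:=Q^{\nu^j}_{\rho^j}$. By \eqref{growth}, $Q^{(j+1)}\subset Q^{\nu^j}_{\sigma\rho^j/8}$. Suppose $v\le\nu^j$ in $Q^{(j)}$, and rescale this cylinder to $Q_1$. If \eqref{alt} fails for the rescaled solution, then Proposition~\ref{deg} gives $v\le\nu^{j+1}$ in $Q^{(j+1)}$. Let $J\in\{0,1,\dots,\infty\}$ be the first index at which \eqref{alt} holds. Then $v\le\nu^j$ in $Q^{(j)}$ for all finite $j\le J$.

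Since $2^{-qj}\le a(\nu^j)\le2^j$, we have
\[
Q_r\subset Q^{\nu^j}_{2^jr},\qquad|Q^{\nu^j}_{2^jr}|\le2^{(n+2+q)j}|Q_r|.
\]
Fix $0<\vartheta\le\rho/2$ with $2^{n+2+q}(2\vartheta/\rho)^{2\beta}\le\nu^2$, and let $\vartheta^{j+1}<r\le\vartheta^j$. If $j\le J$, then $Q_r\subset Q^{(j)}$ and $E(r)\le\nu^{2j}$. If $j>J$, then Proposition~\ref{nondeg}, applied on $Q^{(J)}$, gives
\[
E(r)\le c\,2^{(n+2+q)J}\Big(\frac{2^Jr}{\rho^J}\Big)^{2\beta}\le c\Big[2^{n+2+q}\Big(\frac{2\vartheta}\rho\Big)^{2\beta}\Big]^j\le c\nu^{2j}.
\]
This proves \eqref{camp} with $\alpha:=\log\nu/\log\vartheta$.

After rescaling, \eqref{camp} applies to $Q_{1/2}(z)$ for each $z\in Q_{1/2}$. Campanato's criterion then gives $[D\bu]_{C^\alpha(Q_{1/4})}\le c$. Scaling back, we obtain \eqref{H} for $r\le R/4$, and the other radii are trivial. Finally, $D\bu$ is locally bounded by Lemma~\ref{bochner}, so this estimate applies near every point and $D\bu$ is continuous.\qed

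\section{Local boundedness of the gradient}\label{sec:lip}

In the next two lemmas $\phi$ need not be regular. Instead we assume that $\bu$ is a weak solution whose gradient is continuous and satisfies \eqref{H}, with constants depending only on $n,p,q$.

\begin{lemma}\label{double}
There is $c_0=c_0(n,p,q)\ge1$ with the following property. If $\lambda=|D\bu(z)|>0$ and $|D\bu|\le2\lambda$ in $Q^\lambda_\rho(z)\Subset\Omega_T$, then
\[
\lambda\rho\le c_0\osc_{Q^\lambda_\rho(z)}\bu\qquad\text{and}\qquad\lambda^2\rho^{n+2}\le c_0\int_{Q^\lambda_\rho(z)}\phi(|D\bu|)\d z.
\]
\end{lemma}

\begin{proof}
Apply \eqref{H} on $Q^{2\lambda}_{\rho/2}(z)\subset Q^\lambda_\rho(z)$. Since $a(2\lambda)\sim a(\lambda)$, there is $\kappa=\kappa(n,p,q)\in(0,1)$ such that $|D\bu-D\bu(z)|\le\lambda/(2\sqrt n)$ in $Q^\lambda_{\kappa\rho}(z)$. For some $i$ we have $|\bu_{x_i}(z)|\ge\lambda/\sqrt n$, and integration in $x_i$ gives the first inequality. The second follows from $\phi(\lambda/2)|Q^\lambda_{\kappa\rho}|\sim\lambda^2\rho^{n+2}$.
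\end{proof}

\begin{lemma}\label{oscbound}
If $U:=B_R(x_0)\times(t_0-\tau,t_0]\Subset\Omega_T$ and $\osc_U\bu\le M$, then
\[
|D\bu(x_0,t_0)|\le c\Big(\frac MR+\phi^{-1}\Big(\frac{M^2}\tau\Big)\Big).
\]
\end{lemma}

\begin{proof}
We may assume $M>0$. Let $z_0=(x_0,t_0)$ and $\lambda_0:=|D\bu(z_0)|$. It suffices to exclude that both $\lambda_0>4c_0M/R$ and $\phi(\lambda_0)>8c_0^2M^2/\tau$. Suppose they hold. Given $z_j$, set $\lambda_j:=|D\bu(z_j)|$ and $\rho_j:=2c_0M/\lambda_j$. If $Q^{\lambda_j}_{\rho_j}(z_j)\subset U$, the first conclusion of Lemma~\ref{double} is false on this cylinder. It therefore contains a point $z_{j+1}$ with $\lambda_{j+1}>2\lambda_j$. At each stage of the construction,
\[
\sum_j\rho_j\le\frac{4c_0M}{\lambda_0}<R,\qquad\sum_j\frac{\rho_j^2}{a(\lambda_j)}\le\sum_j\frac{4c_0^2M^2}{\phi(\lambda_j)}\le\frac{8c_0^2M^2}{\phi(\lambda_0)}<\tau.
\]
So the cylinders never leave $U$, and $\lambda_j\to\infty$. This contradicts the continuity of $D\bu$ on $\overline U$.
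\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $D\bu$ is locally bounded, then so is $\bu$, because its spatial means are locally bounded in time.

Conversely, let $\bu$ be locally bounded, and take $Q$, $\phi_j$ and $\bu_j$ as in Lemma~\ref{approx}. By Theorem~\ref{apriori} and Lemma~\ref{oscbound}, the gradients $D\bu_j$ are locally bounded in $Q$, uniformly in $j$. By \eqref{H} they are locally uniformly H\"older continuous. Hence $D\bu_j\to D\bu$ locally uniformly, and $D\bu$ is locally H\"older continuous.

Suppose $|D\bu|\le\lambda$ in $Q^\lambda_R(z_0)\Subset Q$. For large $j$ we have $|D\bu_j|\le2\lambda$ there, and $a_j(2\lambda)\sim a(\lambda)$. Apply Theorem~\ref{apriori} to $\bu_j$, with level $2\lambda$ and radius $R/c$, and let $j\to\infty$. This shows that $\bu$ itself satisfies \eqref{H}, with a larger $c$. Consequently, Lemmas~\ref{double} and~\ref{oscbound} hold for all locally bounded weak solutions, and \eqref{lip} follows. Finally, \eqref{holder} follows from \eqref{H} and the inclusions
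\[
Q^\lambda_{R\min\{1,a(\lambda)^{1/2}\}}(z_0)\subset Q_R(z_0),\qquad Q_r(z_0)\subset Q^\lambda_{r\max\{1,a(\lambda)^{1/2}\}}(z_0).
\]
If the second intrinsic radius exceeds the first, \eqref{holder} is trivial.
\end{proof}

Together with Theorem~\ref{thm:bdd}, this proves the sufficiency of \eqref{cond} in Theorem~\ref{thmB}.

\begin{proof}[Proof of \eqref{sharp}]
By what we have just shown, $\bu$ is locally bounded and Lemmas~\ref{double} and~\ref{oscbound} apply.

\textit{Step 1. (Normalization)} Let $z\in Q_R(z_0)$ with $\lambda:=|D\bu(z)|>0$, and put $\rho:=(\Psi(\lambda)/\lambda^2)^{1/(n+2)}\in(0,1]$. Use \eqref{scale} at $z$, with level $\lambda$, radius $\rho R$ and $\tau=R^2$. By the definition of $\Psi$,
\[
\tilde\phi(s)=\frac{\phi(\lambda s)}{\lambda^2\rho^2}\ge s^{p_*}\quad\text{for }s\ge1,\qquad p_*:=\frac{2n}{n+2},
\]
and
\[
\mathcal E:=\int_{Q_1}\tilde\phi(|D\tilde\bu|)\d z\le\frac c{\Psi(\lambda)}\fint_{Q_{2R}(z_0)}\phi(|D\bu|)\d z.
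\]
We drop the tildes, so that $|D\bu(0)|=1$. It remains to derive a contradiction from $\mathcal E<\epsilon$, for a small $\epsilon=\epsilon(n,p,q)\le1$.

\textit{Step 2. (A lower bound for the diffusion)} We claim that
\begin{equation}\label{alower}
a(|D\bu|)\ge c^{-1}\quad\text{on }Q_{1/8}\cap\{|D\bu|\ge1\}.
\end{equation}
This is clear if $\phi(s)>s^2$ for all $s\ge1$. Otherwise, since $\phi(1)\ge1$, there is a least $\Lambda\ge1$ with $\phi(\Lambda)=\Lambda^2$, and $a\ge1$ on $[1,\Lambda]$. By \eqref{growth}, it suffices to show that $|D\bu|\le c\Lambda$ in $Q_{1/8}$.

Fix a weight $\xi$ on $B_1$ and subtract a constant so that $\langle\bu(0)\rangle_\xi=0$. For $-1<t\le0$ the system gives
\[
|\langle\bu(t)\rangle_\xi|\le c\int_{Q_1}\phi'(|D\bu|)\d z\le c\big(\phi'(\Lambda)+\mathcal E\big)\le c_2\Lambda,
\]
where $c_2=c_2(n,p,q)\ge1$. Put $k:=2c_2\Lambda$. On $\{|\bu|>k\}$ we have $|\bu|\le2|\bu-\langle\bu(t)\rangle_\xi|$, so \eqref{poinc} yields
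\begin{equation}\label{tail}
\int_{Q_1\cap\{|\bu|>k\}}\big[\phi(|\bu|)+\phi(|D\bu|)\big]\d z\le c\epsilon.
\end{equation}
On the same set, $|\bu|^{p_*}+|D\bu|^{p_*}\le2\phi(|\bu|)+\phi(|D\bu|)$. By \eqref{tail} and the embedding $W^{1,p_*}(B_1)\subset L^2(B_1)$, there is $t_1\in(-1,-\frac14)$ with
\[
\int_{B_1}(|\bu(t_1)|-k)_+^2\d x\le c\epsilon^{2/p_*}\le c\epsilon.
\]
Lemma~\ref{cacc} with $g(s)=(1-k/s)_+$, together with \eqref{tail}, gives $\int_{B_{1/2}}(|\bu(t)|-k)_+^2\d x\le c\epsilon$ for all $t\in[t_1,0]$. Therefore
\[
\int_{Q_{1/2}\cap\{|\bu|>2k\}}\big[|\bu|^2+\phi(|\bu|)+\phi(|D\bu|)\big]\d z\le c\epsilon.
\]
For small $\epsilon$, Lemma~\ref{degiorgi} with $m=2$ gives $|\bu|\le4k$ in $Q_{1/4}$. By Lemma~\ref{oscbound}, $|D\bu|\le c(\Lambda+\phi^{-1}(\Lambda^2))\le c\Lambda$ in $Q_{1/8}$. This proves \eqref{alower}.

\textit{Step 3. (Point selection)} Start from $z_0=0$, where $\lambda_0=1$. Given $z_j$, set $\lambda_j:=|D\bu(z_j)|$ and $\rho_j:=(c_0\epsilon\lambda_j^{-2})^{1/(n+2)}$. If $Q^{\lambda_j}_{\rho_j}(z_j)\subset Q_{1/8}$, the second conclusion of Lemma~\ref{double} is false on this cylinder, so it contains a point $z_{j+1}$ with $\lambda_{j+1}>2\lambda_j$. By \eqref{alower}, at each stage
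\[
\sum_j\rho_j\le c\epsilon^{\frac1{n+2}}<\frac18,\qquad\sum_j\frac{\rho_j^2}{a(\lambda_j)}\le c\epsilon^{\frac2{n+2}}<\frac1{64},
\]
provided $\epsilon$ is small. So the construction never leaves $Q_{1/8}$ and $\lambda_j\to\infty$, a contradiction.
\end{proof}

\section{Sharpness}\label{sec:sharp}

It is enough to give scalar examples, since $(u,0,\dots,0)$ solves the system whenever $u$ solves the equation.

On $L^2(\R^n)$ consider $\mathcal F(w):=\int_{\R^n}\phi(|Dw|)\d x$, with $\mathcal F(w)=\infty$ if $w\notin W^{1,1}_\loc$. This functional is convex, lower semicontinuous and densely defined. By \cite[Chapter III]{Bre}, each $u_0\in L^2(\R^n)$ generates a flow $u\in C([0,\infty);L^2(\R^n))$ with $u(0)=u_0$ and $-u_t\in\partial\mathcal F(u)$ for a.e. $t$. For $t>0$ the flow is locally Lipschitz, and $\mathcal F(u(t))$ is finite and nonincreasing. Moreover,
\begin{equation}\label{flow}
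\int_0^t\|u_t\|_{L^2}^2\d\tau+\mathcal F(u(t))\le\mathcal F(u_0).
\end{equation}
Since $\phi$ is doubling, for a.e. $t$ we have $\int[u_t\zeta+\bA(Du)\cdot D\zeta]\d x=0$ for all $\zeta\in L^2$ with $\mathcal F(\zeta)<\infty$. In particular, $u$ is a weak solution. Testing with the positive part of the difference of two flows shows that the order of initial data is preserved. Testing with $\min\{|u|,k\}^{m-2}u$ and letting $k\to\infty$ gives $\|u(t)\|_{L^m}\le\|u_0\|_{L^m}$ for $m\ge2$.

The examples are built from peaks of slope $s$ that are just wide enough to survive until time $T$.

\begin{lemma}\label{peak}
For $s>0$ put $M:=(2^{n+4}T\phi(s))^{1/2}$ and $\rho:=M/s$. Let $U_s$ be the flow starting from $U_s^0(x):=s\min\{\rho,(2\rho-|x|)_+\}$. Then for $0\le t\le T$,
\[
\|U_s(t)\|_{L^\infty(B_\rho)}\ge\tfrac34M,\qquad\|DU_s(t)\|_{L^\infty(B_{3\rho})}\ge\tfrac18s,
\]
and, with $C=C(n,m,T)$,
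\[
\mathcal F(U_s(t))\le C\phi(s)^{\frac{n+2}2}s^{-n},\qquad\|U_s(t)\|_{L^m}^m\le C\phi(s)^{\frac{n+m}2}s^{-n}.
\]
\end{lemma}

\begin{proof}
The upper bounds follow from $\mathcal F(U_s^0)\le2^n|B_\rho|\phi(s)$ and $\|U_s^0\|_{L^m}^m\le2^n|B_\rho|M^m$. By \eqref{flow},
\[
\|U_s(t)-U_s^0\|_{L^2}^2\le T\mathcal F(U_s^0)\le|B_\rho|M^2/16.
\]
Hence the mean of $U_s(t)$ is at least $\frac34M$ on $B_\rho$, and at most $\frac14M$ on $B_{3\rho}\setminus B_{2\rho}$. Points of these two sets are at most $4\rho$ apart, and the lower bounds follow.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmB}]
Suppose \eqref{cond} fails; we may assume $0\in\Omega$. There are $s_j\to\infty$ with $\sum_j\|U_{s_j}^0\|_{L^m}<\infty$. The corresponding heights satisfy $M_j\to\infty$, and hence $\rho_j\to0$. So $u_0:=\sum_jU_{s_j}^0$ has compact support and belongs to $L^m\cap L^2$. Its flow $u$ is a weak solution in $L^\infty(0,T;L^m(\R^n))$, and $u\ge U_{s_j}\ge0$ for every $j$. By Lemma~\ref{peak}, $u(t)$ is unbounded near $x=0$ for every $t\in(0,T)$. Consequently $Du$ is not even locally bounded.
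\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmC}]
Let $\psi(s):=\min\{s^2,\phi(s)^{(n+2)/2}s^{-n}\}$. It suffices to find, for each $s>0$, a solution with
\begin{equation}\label{goal}
\sup_{Q_1}|Du|\ge\frac s{c_3},\qquad\int_{Q_2}\phi(|Du|)\d z\le c\psi(s),
\end{equation}
where $c_3=c_3(p)$. Indeed, choose $s'\ge\lambda$ with $\psi(s')\le2\Psi(\lambda)$ and take $s=c_3s'$. Then $\psi(s)\le c\psi(s')$ by \eqref{growth}, and \eqref{optimal} follows.

Let $\rho$ be as in Lemma~\ref{peak} with $T=6$. If $3\rho\le1$, then $\phi(s)\le s^2$, so $\psi(s)=\phi(s)^{(n+2)/2}s^{-n}$. In this case $u(x,t)=U_s(x,t+5)$ satisfies \eqref{goal}.

If $3\rho>1$, then $\psi(s)\sim s^2$, and we use a travelling wave. Put $\kappa:=a(s)/6$, and let $V:(-\infty,3]\to[0,6s]$ solve
\[
\phi'(V')=\kappa V,\qquad V(3)=6s,
\]
continued by zero to the left if it reaches zero. Then $u(x,t):=V(x_1+\kappa t)$ is a $C^1$ weak solution near $\overline{Q_2}$. Since $0\le V'\le s$, we have $V(0)\ge3s$. Hence $\phi'(V'(0))\ge\frac12\phi'(s)$ and $|Du(0)|\ge2^{-1/(p-1)}s$. Finally, $\phi(|Du|)\le\phi'(V')V'=\frac12\partial_t(u^2)$, so $\int_{Q_2}\phi(|Du|)\d z\le18s^2|B_2|$. This gives \eqref{goal}.
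\end{proof}

\begin{remark}\label{rem:critical}
Let $n\ge3$ and $\phi(s)=s^{2n/(n+2)}$. By Theorem~\ref{thmB}, all weak solutions of this critical system are locally bounded and have H\"older continuous gradients, for every $N$. On the other hand, as $s\to\infty$ the solutions $U_s$ have bounded energy and bounded $L^\infty_tL^2_x$ norm, while their suprema near $x=0$ tend to infinity at every time in $(0,T)$. So these two quantities do not control the local supremum in general. Here $\Psi(\lambda)=\min\{\lambda^2,1\}$, and \eqref{sharp} gives a quantitative gradient bound when the mean energy is small.
\end{remark}

\begin{remark}
Some lower bound on $\phi''$ is needed in Theorem~\ref{thmA}. For any strictly convex $N$-function $\phi\in C^1$, the function $u=t+\phi^*(|x_1|)$ is a solution, and $|Du|=(\phi')^{-1}(|x_1|)$ need not be H\"older continuous. We do not know how far \eqref{ell} can be relaxed, and we make no claim about the best value of $\alpha$.
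\end{remark}

\end{document}
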